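# Optimal quantum algorithm for the gradient of a logarithm-determinant

Claude

*Autonomous unpublished manuscript*

## Abstract

The gradient of $\ln\det X$ is the inverse of $X$. Baker and Greasley proposed a quantum algorithm for one expectation value of this inverse that uses $k$ supplied eigenvectors and has a quoted cost of $O((k\log_2N)/\varepsilon^2)$. We determine the quantum query complexity of the more general task of writing down an $r\times r$ block $V^\dagger X^{-1}V$ with spectral-norm error $\varepsilon$. For small enough $\varepsilon$ it is $\Theta(\|X^{-1}V\|_1^2/\varepsilon)$ queries to a block encoding of $X$, where $\|\cdot\|_1$ is the trace norm. No eigenvectors of $X$ are needed, the constants are universal, and the lower bound holds around every input. In particular, the full gradient costs $\Theta(\|X^{-1}\|_1^2/\varepsilon)$. The best bound we know from existing methods is $\tilde O(\kappa^2r^2/\varepsilon)$ for condition number $\kappa$. It can exceed ours by a factor of $r^2$ or $\kappa^2$.

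## I. Introduction

The logarithm-determinant gives the free energy of a Gaussian field, the effective action of free fermions, and the complexity penalty of a Gaussian process. Its gradient contains the corresponding correlation functions. In this paper, lemmas are quoted from the literature, while theorems and propositions are proved.

**Lemma 1 (Jacobi's formula).** *Let $X$ be an invertible Hermitian $N\times N$ matrix and $V$ an $N\times r$ matrix. For every Hermitian $\Theta$,*

$$
\frac{d}{dt}\ln|\det(X+tV\Theta V^\dagger)|\,\Big|_{t=0}=\operatorname{Tr}(\Theta Y),\qquad Y=V^\dagger X^{-1}V .
$$

A single column $V=|\Phi\rangle$ gives $\langle\Phi|X^{-1}|\Phi\rangle$, and $V=I$ gives the full gradient. An estimate of $Y$ in spectral norm gives all expectation values in the range of $V$ at once.

Baker and Greasley [1] treat the case $r=1$ by applying Jordan's gradient algorithm [2] to each of $k$ eigenvalues. Their count assumes that the eigenpairs have been prepared, and it does not charge for the long duration of the time evolutions. Their output is truncated to the $k$ eigenvectors. A sequel replaces the eigenvector preparation by the eigenstate thermalization hypothesis [3].

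The standard alternative block-encodes a multiple of $X^{-1}$ by singular value transformation [4] and then measures it [5–7]. For an isometry $V$, combining this with Heisenberg-limited tomography [8,9] costs $\tilde O(\kappa^2r^2/\varepsilon)$ queries. Solvers whose cost goes beyond the condition number prepare a single solution state [10]. Optimal $1/\varepsilon$ scaling is known for related scalars: effective resistances and span-program witness sizes [11], and, asymptotically, one function of an unknown Hamiltonian [12]. We know of no instance-optimal bound for a block of the inverse.

We count every use of $X$. Assume $\|X\|\le1$. A *block encoding* is a unitary $U$ whose corner with all ancillas in $|0\rangle$ equals $X$. A *query* is a controlled $U$ or $U^\dagger$. The matrix $V$ is known and has rank $r$. An algorithm *computes $Y$ with $Q$ queries* if, with probability at least $2/3$, it stops within $Q$ queries and prints $\hat Y$ with $\|\hat Y-Y\|\le\varepsilon$. Write

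$$
\kappa=\|X^{-1}\|,\qquad T=\|X^{-1}V\|_1=\operatorname{Tr}\sqrt{V^\dagger X^{-2}V}.
$$

The letters $c,C$ denote positive universal constants, and logarithmic factors are understood to be at least 1. Our upper bounds hold for all $\varepsilon>0$.

| Prior information about $X$ | Queries | Theorem |
|---|---|---|
| a matrix $R\succeq V^\dagger X^{-2}V$ | $O\big((\operatorname{Tr}\sqrt R)^2/\varepsilon\big)$ | 3 |
| a bound on $\kappa$ | $O(T^2/\varepsilon+\kappa r^2)$ | 6(a) |
| none, with $V=I$ | $O(T^2/\varepsilon+NT\log\kappa\log\log\kappa)$ | 6(b) |

Theorem 5 shows that $\Omega(T^2/\varepsilon)$ queries are necessary around every $X$ with $\|X\|\le1/2$, even when $V^\dagger X^{-2}V$ is known within a factor of two. It applies to every isometry $V$ when $\varepsilon\le c/\kappa$, and to $V=I$ when $\varepsilon\le c$. An isometry has $r\le T\le\kappa r$, so for $\varepsilon\le c/\kappa$ the term $\kappa r^2$ is absorbed and the complexity is

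$$
\boxed{\;Q=\Theta\!\left(\|X^{-1}V\|_1^2/\varepsilon\right).\;}
$$

## II. Coordinates for the gradient

One choice of weights drives both the algorithm and the lower bound. Let $R$ be a positive definite $r\times r$ matrix. After a unitary change of the columns of $V$, we may write

$$
\sqrt R=D=\operatorname{diag}(y_1,\dots,y_r),\qquad y_1\ge\dots\ge y_r>0,\qquad S=\sum_i y_i .
$$

Index an orthonormal basis of the Hermitian matrices by ordered pairs $a=(i,j)$:

$$
\Delta_{(i,i)}=|i\rangle\langle i|,\qquad
\Delta_{(i,j)}=\frac{|i\rangle\langle j|+|j\rangle\langle i|}{\sqrt2},\qquad
\Delta_{(j,i)}=\frac{|i\rangle\langle j|-|j\rangle\langle i|}{\sqrt{-2}}\qquad(i<j).
$$

For Hermitian $H$, put $H_a=\operatorname{Tr}(\Delta_aH)$. Define

$$
v_a=\frac{\min(y_i,y_j)}S,\qquad w_a=\frac{\max(y_i,y_j)}S,\qquad |H|_w^2=\sum_aw_aH_a^2 .
$$

Then

$$
\sum_av_aw_a=1,\qquad (DHD)_a=S^2v_aw_aH_a. \tag{1}
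$$

**Lemma 2 (Latała [13]).** *A real matrix $M$ with independent mean-zero entries satisfies*

$$
\mathbb E\|M\|\le C\Big[\max_i\big(\textstyle\sum_j\mathbb EM_{ij}^2\big)^{1/2}+\max_j\big(\sum_i\mathbb EM_{ij}^2\big)^{1/2}+\big(\sum_{ij}\mathbb EM_{ij}^4\big)^{1/4}\Big].
$$

**Proposition 1 (Properties of the weights).**

(a) *For Hermitian $H$, $|H|_w\le\sqrt2\,\|H\|$.*

(b) *If $|p_a|\le v_a^{-1/2}$ for all $a$, then $\|DpD\|_1\le\sqrt2\,S^2$.*

(c) *If the $\zeta_a$ are independent and symmetric with $\mathbb E\zeta_a^4\le1$, then $\mathbb E\|\sum_a\sqrt{v_a}\,\zeta_a\Delta_a\|\le C$.*

*Proof.* (a) Each row and column of $H$ has length at most $\|H\|$. Hence

$$
|H|_w^2\le\sum_{ij}\frac{y_i+y_j}{S}\,|\langle i|H|j\rangle|^2\le2\|H\|^2.
$$

(b) For $\|H\|\le1$, Eq. (1) and Cauchy–Schwarz give

$$
\operatorname{Tr}(HDpD)\le S^2\sum_a\sqrt{w_a}|H_a|\sqrt{v_aw_a}\le S^2|H|_w\le\sqrt2S^2 .
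$$

(c) Every row and column of the array $v_{(i,j)}$ sums to at most 1, and $\sum_av_a^2\le\sum_av_aw_a=1$. Apply Lemma 2 separately to the real and imaginary parts of the upper and lower triangles. ∎

## III. Quantum gradient of the logarithm-determinant

We place a direction $x$ in superposition, multiply by the phase $e^{i\operatorname{Tr}(xY)}$, and read out $Y$ with Fourier transforms. Entry $a$ receives an error of order $\varepsilon\sqrt{v_a}$. Proposition 1(c) turns this into spectral error $O(\varepsilon)$ with no logarithmic loss.

### A. Warm-up: reading out one coordinate

The random offset below is the symmetrization of Ref. [8]. A smooth window supplies the fourth moment.

**Theorem 1 (Symmetric readout).** *Let $m=2s/h\ge4$ be a power of two. There are a state on the grid $x_k=h(k-m/2)$, $0\le k<m$, and a measurement with the following property. After the phase $e^{igx_k}$ is applied, the outcome equals $g+e$ modulo $2\pi/h$, where $e$ is symmetric and $\mathbb Ee^4\le C/s^4$.*

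*Proof.* Use amplitudes $a_k=\sqrt{8/(3m)}\,\sin^2(\pi k/m)$, extended by zero to all integers $k$. Choose $u$ uniformly in $[0,2\pi/h)$ and apply $e^{iux_k}$. Measure in the Fourier basis, whose frequencies are multiples of $2\pi/(mh)$, and subtract $u$.

Averaged over $u$, the error $\zeta=he\in[-\pi,\pi)$ has density $\frac1{2\pi}|\sum_ka_ke^{-ik\zeta}|^2$. This is even because the $a_k$ are real. By Parseval's identity,

$$
\mathbb E|e^{i\zeta}-1|^4=\sum_k(a_{k+1}-2a_k+a_{k-1})^2\le C/m^4 .
$$

The last step holds because $\sin^2(\pi t)$ on $[0,1]$, extended by zero, has a Lipschitz derivative. Since $|\zeta|\le\frac\pi2|e^{i\zeta}-1|$ and $mh=2s$, the claim follows. ∎

### B. Phase oracle without eigenvectors

We may assume $U=U^\dagger$. Otherwise use $|0\rangle\langle1|\otimes U+|1\rangle\langle0|\otimes U^\dagger$ with the new ancilla in $(|0\rangle+|1\rangle)/\sqrt2$.

The construction below is a transducer in the sense of Belovs, Jeffery and Yolcu [14]. Its last step is their method for removing a catalyst.

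**Theorem 2 (Phase oracle for the inverse).** *Let an invertible matrix $A$ be block-encoded by a Hermitian unitary $U$. Let $f_x$ be known nonzero vectors with $\|A^{-1}f_x\|^2\le B$, where $B\ge1$. For $0<\delta<1$, the map*

$$
|x\rangle\mapsto e^{i\phi_x}|x\rangle,\qquad \phi_x=\langle f_x|A^{-1}|f_x\rangle,
$$

*can be implemented with norm error $\delta$ using $O(B/\delta^2)$ queries.*

*Proof.* Fix $x$, and put $\hat f=f_x/\|f_x\|$, $z=A^{-1}\hat f$ and $\gamma=\langle\hat f|z\rangle\in\mathbb R$. Regard $\hat f$ and $z$ as vectors in the range of the projector $\Pi$ onto zero ancillas, so that $\Pi Uz=\hat f$.

Let $W=-i(2\Pi-I)U$, a phase-shifted qubitization walk [15], and let $u=\frac12(U-i)z$. From $Wz=-i(2\hat f-Uz)$ and $WUz=-iz$ we obtain

$$
Wu=u-\hat f,\qquad \|u\|^2=\tfrac12\|z\|^2,\qquad \langle\hat f|u\rangle=\tfrac12(1-i\gamma). \tag{2}
$$

*One cell.* Adjoin an orthogonal state $|\star\rangle$. For $t>0$, let $G$ be the rotation

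$$
\frac1{1+t}\begin{pmatrix}1-t&-2\sqrt t\\2\sqrt t&1-t\end{pmatrix}
$$

on the plane with basis $(|\star\rangle,\hat f)$. Put $\beta=2\sqrt t/(1-it\gamma)$. We claim that

$$
G\,(1\oplus W)\,(|\star\rangle+\beta u)=\tau|\star\rangle+\beta u,\qquad \tau=\frac{1+it\gamma}{1-it\gamma}. \tag{3}
$$

By Eq. (2), $W$ changes only the $\hat f$ component of $u$. After $W$, the two coordinates in the plane are $(1-it\gamma,\,-\sqrt t(1+i\gamma))/(1-it\gamma)$. The rotation sends them to $(1+it\gamma,\,\sqrt t(1-i\gamma))/(1-it\gamma)$, which equals $(\tau,\beta\langle\hat f|u\rangle)$. This proves Eq. (3).

*Many cells.* Take the direct sum of $n$ copies of the space of $U$, labelled by $|l\rangle$, together with one shared state $|\star\rangle$. Let $\mathcal S$ apply $W$ to all copies, which is one query, and then apply $G$ between $|\star\rangle$ and $|l\rangle\hat f$ for $l=1,\dots,n$ in order. Set $t=\|f_x\|^2/(2n)$. By Eq. (3),

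$$
\mathcal S(|\star\rangle+\bar u)=\tau^n|\star\rangle+\bar u,\qquad \bar u=\beta\sum_{l=1}^n\tau^{l-1}|l\rangle u .
$$

Here $\|\bar u\|^2\le2nt\|z\|^2=\|A^{-1}f_x\|^2\le B$, and $\tau^n=\exp[2in\arctan(\phi_x/2n)]$. Since $\|A\|\le1$, we have $|\phi_x|\le B$, and hence

$$
|\tau^n-e^{i\phi_x}|\le B^3/(12n^2).
$$

*Removing $\bar u$.* Replace $|\star\rangle$ by $K$ orthogonal states $|\star_1\rangle,\dots,|\star_K\rangle$, and start in their uniform superposition. In round $k$, apply $\mathcal S$ with $|\star\rangle=|\star_k\rangle$.

If $\bar u/\sqrt K$ were added to the initial vector, the $K$ rounds would return it unchanged and multiply the superposition by exactly $\tau^n$. By unitarity, omitting it causes an error of at most $2\sqrt{B/K}$.

Choose $K=\lceil16B/\delta^2\rceil$, and let $n$ be the least power of two with $n\ge\sqrt{B^3/\delta}$. The total error is at most $\delta$ for every $x$. Only the rotations depend on $x$, so the same $K$ queries serve any superposition of $x$. ∎

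### C. Blocks of the inverse

> **Algorithm 1: Weighted gradient of the logarithm-determinant**
>
> 1. From $R\succeq V^\dagger X^{-2}V$, compute the weights of Sec. II.
> 2. For each $a$, prepare the register of Theorem 1 with $s_a=\Lambda/(\varepsilon\sqrt{v_a})$ and spacing $h_a\le1/(2S^2)$. Here $\Lambda\ge1$ is a large constant. The registers encode $x=\sum_ax_a\Delta_a$.
> 3. Apply $e^{i\operatorname{Tr}(xY)}$ using Theorem 2 and Eq. (4).
> 4. Read out each $\hat Y_a\in[-\pi/h_a,\pi/h_a)$ and return $\sum_a\hat Y_a\Delta_a$.

**Theorem 3 (Upper bound).** *Given $R\succeq V^\dagger X^{-2}V$ with $S=\operatorname{Tr}\sqrt R$, one can compute $Y$ to error $\varepsilon$ with $O(S^2/\varepsilon)$ queries and success probability $9/10$.*

*Proof.* We have $\|Y\|\le\|X^{-1}V\|^2\le S^2$. If $\varepsilon\ge S^2$, return zero. Otherwise run Algorithm 1.

Write $x=L+L^\dagger$, where $L$ is lower triangular and carries half of the diagonal. Put $\lambda=\Lambda S/\varepsilon$. Since $|x_a|\le s_a$, for $j\ge i$ we have $|\langle j|L|i\rangle|^2\le\Lambda^2S/(\varepsilon^2y_j)$. Therefore

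$$
\langle i|L^\dagger RL|i\rangle\le\sum_{j\ge i}y_j^2\,\frac{\Lambda^2S}{\varepsilon^2y_j}\le\lambda^2 .
$$

Take $A=X\otimes I_r\otimes\sigma_z$, which is block-encoded by $U\otimes I_r\otimes\sigma_z$. With $\alpha_i^2=\lambda/y_i$ and $\sigma_z|\eta\rangle=\eta|\eta\rangle$, define

$$
f_x=\frac1{\sqrt2}\sum_{i=1}^r\sum_{\eta=\pm1}V\big(\alpha_i|i\rangle+\eta\,\alpha_i^{-1}L|i\rangle\big)\otimes|i\rangle|\eta\rangle . \tag{4}
$$

Only the cross terms contribute to the phase:

$$
\langle f_x|A^{-1}|f_x\rangle=2\operatorname{Re}\operatorname{Tr}(YL)=\operatorname{Tr}(xY).
$$

In the norm, the cross terms cancel:

$$
\|A^{-1}f_x\|^2\le\sum_i\big(\alpha_i^2y_i^2+\alpha_i^{-2}\lambda^2\big)=2\lambda S=2\Lambda S^2/\varepsilon .
$$

Theorem 2 with $\delta=1/20$ thus performs step 3 with $O(S^2/\varepsilon)$ queries.

With an exact oracle, the phase $\prod_ae^{ix_aY_a}$ leaves the registers in a product state. The readout errors $e_a$ are then independent and symmetric, with $\mathbb Ee_a^4\le C(\varepsilon/\Lambda)^4v_a^2$. By Proposition 1(c), $E=\sum_ae_a\Delta_a$ satisfies $\mathbb E\|E\|\le C\varepsilon/\Lambda$.

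For a large enough constant $\Lambda$, Markov's inequality gives $\|E\|\le\varepsilon$ with probability at least $19/20$. In that event $|Y_a+e_a|\le2\sqrt2S^2<\pi/h_a$. No coordinate wraps around, and $\hat Y=Y+E$. The oracle error lowers the probability by at most $1/20$. ∎

Success can be amplified in the usual way. Repeat $O(\log(1/\delta))$ times and select an output lying within $2\varepsilon$ of more than half of the outputs. Its error is at most $3\varepsilon$ with probability at least $1-\delta$.

### D. Complexity scaling

**Proposition 2 (Gate count).** *Suppose $V$ is an isometry given by a circuit and $U$ has $n_U$ ancillas. For each query, Algorithm 1 uses $O(1)$ controlled calls to that circuit or its inverse, and*

$$
O(n_U+\log N)+r^2\operatorname{polylog}(S+1/\varepsilon)
$$

*further gates.*

The proof is in Appendix A. For the expectation value studied in Ref. [1], a constant-factor upper estimate of $\|X^{-1}\Phi\|$ gives $O(\|X^{-1}\Phi\|^2/\varepsilon)$ queries with polylogarithmic overhead. There is no dependence on $k$ and no truncation of the spectrum.

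### E. Lower bound on the error

Band-limitation arguments for the Heisenberg limit are due to Górecki and co-workers [16]. Here the band is a weighted trace-norm ball, and we need an uncertainty principle adapted to it. We identify Hermitian matrices with $\mathbb R^{r^2}$ through the coordinates $E_a$, and use two standard facts.

**Lemma 3 (Paley–Wiener–Schwartz [17]).** *Let $\|\cdot\|_\bullet$ be a norm on $\mathbb R^d$. If an entire function obeys $|\psi(E+iH)|\le e^{\rho\|H\|_\bullet}$, then its Fourier transform is supported in the ball of radius $\rho$ of the dual norm.*

**Lemma 4 (Gaussian moments [18]).** *A centered Gaussian vector $\xi$ satisfies $(\mathbb E\|\xi\|^2)^{1/2}\le C\,\mathbb E\|\xi\|$ in every norm.*

**Theorem 4 (Weighted uncertainty principle).** *Let $\phi$ be a Schwartz function whose Fourier transform is supported in $\{p:\|DpD\|_1\le\rho\}$. For every Hermitian $b$,*

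$$
\int|E-b|_w^2\,|\phi(E)|^2\,dE\ \ge\ c\,\frac{S^4}{\rho^2}\int|\phi(E)|^2\,dE .
$$

*Proof.* Translating $\phi$ does not change the support of $\hat\phi$, so take $b=0$. Normalize $\int|\phi|^2=\int|\hat\phi|^2=1$. By Plancherel's theorem, the left side equals $J=\int\sum_aw_a|\partial_a\hat\phi|^2$. We bound $J$ by integrating a vector field by parts, as in Cheeger's inequality.

Let $g_a$ be independent standard Gaussians. Define random Hermitian matrices by $\xi_a=g_a/\sqrt{v_a}$ and $M_a=g_a\sqrt{v_a}$, and let $\ell=\mathbb E\|D\xi D\|_1$. Equation (1), Lemma 4 and Proposition 1(c) give

$$
S^2=\mathbb E\operatorname{Tr}(MD\xi D)\le(\mathbb E\|M\|^2)^{1/2}(\mathbb E\|D\xi D\|_1^2)^{1/2}\le C\ell. \tag{5}
$$

Consider the smoothed norm and its associated vector field,

$$
F_\sigma(p)=\mathbb E\|D(p+\sigma\xi)D\|_1,\qquad \mathcal V_a=v_a^{-1}\partial_aF_\sigma,\qquad \sigma=2\rho/\ell.
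$$

*The field is bounded.* The function $F_\sigma$ is smooth and 1-Lipschitz for the norm $\|D\cdot D\|_1$. Hence $\nabla F_\sigma=DHD$ for some Hermitian $H=H(p)$ with $\|H\|\le1$. By Eq. (1), $\mathcal V_a=S^2w_aH_a$. Proposition 1(a) then gives

$$
\sum_a\mathcal V_a^2/w_a=S^4|H|_w^2\le2S^4. \tag{6}
$$

*Its divergence is large.* The heat equation gives $\operatorname{div}\mathcal V=\sigma^{-1}\partial_\sigma F_\sigma$. The function $\sigma\mapsto F_\sigma(p)$ is convex, so $\sigma\partial_\sigma F_\sigma\ge F_\sigma-F_0$. Symmetry of $\xi$ gives $F_\sigma\ge\sigma\ell=2\rho$, while $F_0\le\rho$ on the support of $\hat\phi$. On that support, therefore,

$$
\operatorname{div}\mathcal V\ge\rho/\sigma^2=\ell^2/(4\rho).
$$

Integration by parts, Cauchy–Schwarz and Eq. (6) now yield

$$
\frac{\ell^2}{4\rho}\le\int|\hat\phi|^2\operatorname{div}\mathcal V\le2\int|\hat\phi|\sum_a|\mathcal V_a||\partial_a\hat\phi|\le2\sqrt2\,S^2\sqrt J .
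$$

Equation (5) completes the proof. ∎

**Theorem 5 (Lower bound at every input).** *Let $\|X\|\le1/2$, and set*

$$
R=V^\dagger X^{-2}V,\qquad \nu=\|X^{-2}VR^{-1}\|\,\|R^{-1/2}\|.
$$

*Let $\mathcal N$ consist of the invertible Hermitian $X'$ with*

$$
\|X'\|\le1,\qquad\|X'^{-1}\|\le2\kappa,\qquad \tfrac12R\preceq V^\dagger X'^{-2}V\preceq2R .
$$

*Suppose an algorithm computes $V^\dagger X'^{-1}V$ to error $\varepsilon\le c/\nu$ with $Q$ queries, for every $X'\in\mathcal N$ and every block encoding of it. Then $Q\ge cT^2/\varepsilon$.*

In general $\nu\le\kappa\|R^{-1}\|$. Thus $\nu\le\kappa/4$ for an isometry, and $\nu=\|X\|\le1/2$ for $V=I$. Theorem 3, given $2R$, costs $O(T^2/\varepsilon)$ on all of $\mathcal N$, so the bound is tight.

*Proof.* Use the weights of Sec. II for this $R$, so that $S=T$.

*Step 1: a family of inputs.* Put $P=X^{-1}VR^{-1}$. Then

$$
P^\dagger X^{-1}V=I,\qquad P^\dagger P=R^{-1},\qquad\nu=\|X^{-1}P\|\|P\|.
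$$

The matrix $\Gamma=P^\dagger X^{-1}P$ has norm at most $\nu$. Since $\|X\|\le1/2$, also $\|R^{-1}\|\le\nu/2$. For Hermitian $E$ define

$$
X_E=X-\tfrac12\sin(2PEP^\dagger).
$$

Expanding the sine gives $X_E=X-PE'P^\dagger$, where

$$
E'=\sum_{k\ge0}\frac{(-4)^k}{(2k+1)!}E(R^{-1}E)^{2k}.
$$

Suppose $\nu\|E\|\le1/10$. Then $\|E'-E\|\le\nu\|E\|^2/50$, and the Woodbury identity gives

$$
X_E^{-1}=X^{-1}+X^{-1}PE''P^\dagger X^{-1},\qquad E''=E'(I-\Gamma E')^{-1}.
$$

Consequently

$$
V^\dagger X_E^{-1}V=Y+E'',\qquad\|E''-E\|\le2\nu\|E\|^2. \tag{7}
$$

In particular $\nu\|E''\|\le0.12$. It follows that $\|X_E^{-1}-X^{-1}\|\le0.12\kappa$. It also follows that $X_E^{-1}VR^{-1/2}$ is within $0.12$ of the isometry $X^{-1}VR^{-1/2}$. Hence $X_E\in\mathcal N$.

*Step 2: the amplitudes are band-limited.* The Hermitian unitary $(\sigma_x\otimes I)\exp(2i\sigma_y\otimes PEP^\dagger)$ block-encodes $-\sin(2PEP^\dagger)$. Form its direct sum with a fixed Hermitian block encoding of $2X$, and conjugate the selector qubit by a Hadamard gate. The result is a Hermitian block encoding $U_E$ of $X_E$. It is entire in the coordinates of $E$. Since $PD$ is an isometry,

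$$
\|U_{E+iH}\|\le\exp(2\|D^{-1}HD^{-1}\|).
$$

Let $\Lambda\ge2$ be fixed later. All constants below are independent of $\Lambda$ until then. Cut the algorithm off after $Q$ queries and amplify it. With $Q_1=O(Q\log\Lambda)$ queries, it has error $3\varepsilon$ and failure probability $\Lambda^{-4}$ on $\mathcal N$. We may take its output to be Hermitian.

Defer all measurements, and let $\psi_o(E)$ be the amplitude of the final basis state $o$. For all Hermitian $E$ we have $\sum_o|\psi_o(E)|^2=1$. The norm dual to $\|D^{-1}HD^{-1}\|$ is $\|DpD\|_1$. By Lemma 3, each $\hat\psi_o$ is supported in $\{\|DpD\|_1\le2Q_1\}$.

*Step 3: a band-limited prior.* Fix a real even Schwartz function $\omega_0$ with $\int\omega_0^2=1$ and Fourier support in $[-1,1]$. Draw $E$ with density $\omega^2$, where

$$
\omega(E)=\prod_a\sigma_a^{-1/2}\omega_0(E_a/\sigma_a),\qquad\sigma_a=\Lambda\varepsilon\sqrt{v_a}.
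$$

By Proposition 1(b), $\hat\omega$ is supported in $\{\|DpD\|_1\le\sqrt2T^2/(\Lambda\varepsilon)\}$. Proposition 1(c) gives $\mathbb E\|E\|\le C\Lambda\varepsilon$. Minkowski's inequality and Eq. (1) give $\mathbb E|E|_w^4\le C\Lambda^4\varepsilon^4$.

Assume $\nu\varepsilon\le\Lambda^{-10}/10$. Call a run *good* if $\|E\|\le\Lambda^5\varepsilon$, $|E|_w\le\Lambda^2\varepsilon$, and the algorithm succeeds. The first condition implies $X_E\in\mathcal N$ and $\|E''-E\|\le\varepsilon$. By Markov's inequality, a run is bad with probability at most $C\Lambda^{-4}$.

Let $\hat E_o$ be the output minus $Y$, projected in the norm $|\cdot|_w$ onto the ball of radius $\Lambda^2\varepsilon$. On good runs, Eq. (7) and Proposition 1(a) give $|\hat E_o-E|_w\le4\sqrt2\,\varepsilon$. On bad runs, use $|\hat E_o-E|_w^2\le2\Lambda^4\varepsilon^2+2|E|_w^2$ and Cauchy–Schwarz. Together these give

$$
\mathbb E|\hat E_o-E|_w^2\le32\varepsilon^2+2\Lambda^4\varepsilon^2\,C\Lambda^{-4}+2\big(C\Lambda^{-4}\cdot C\Lambda^4\varepsilon^4\big)^{1/2}\le C'\varepsilon^2. \tag{8}
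$$

*Step 4: conclusion.* Cauchy's estimates bound every derivative of $\psi_o$ uniformly on the Hermitian matrices, so $\phi_o=\omega\psi_o$ is Schwartz. Its Fourier support lies in $\{\|DpD\|_1\le\rho\}$, where

$$
\rho=2Q_1+\sqrt2\,T^2/(\Lambda\varepsilon).
$$

Apply Theorem 4 to each $\phi_o$ with $b=\hat E_o$ and sum over $o$. Because $\sum_o\int|\phi_o|^2=1$, the left side of Eq. (8) is at least $cT^4/\rho^2$. Hence $\rho\ge c_1T^2/\varepsilon$ for a universal constant $c_1$.

Now fix $\Lambda=\max(2,3/c_1)$. Then $Q_1\ge c_1T^2/(4\varepsilon)$, and $Q_1=O(Q)$. ∎

### F. Discussion

Entry $(i,j)$ of $Y$ has sensitivity $y_iy_j$ to perturbations of $X$, and $T^2=\sum_{ij}y_iy_j$. The whole block therefore costs the sum of these sensitivities divided by $\varepsilon$, although the algorithm gives a typical entry an error well below $\varepsilon$. Measuring the entries separately, each to error $\varepsilon/\sqrt r$, would already cost order $r^{5/2}/\varepsilon$ for a well-conditioned matrix.

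Theorem 5 also clarifies the count in Ref. [1]. Let $\Phi$ be an eigenvector with eigenvalue $1/\kappa$, so that $k=1$ suffices. Then $\nu=1/\kappa$, and $\Omega(\kappa^2/\varepsilon)$ queries are necessary for $\varepsilon\le c\kappa$. Once the eigenvalue computation and the time evolution are charged for, no bound in terms of $k$, $\log N$ and $\varepsilon$ alone is possible in this model.

## IV. Applications to sparse-rank input

Suppose $k\le N/2$ eigenvalues have modulus of order $1/\kappa$ and the rest have modulus of order one, so that a few eigenvectors dominate the inverse. The full gradient then costs

$$
\Theta\big((k\kappa+N)^2/\varepsilon\big).
$$

If $k\kappa\le N$, this is the cost for a perfectly conditioned matrix, a saving of $\kappa^2$ over inversion followed by tomography. If $k=O(1)$ and $\kappa\ge N$, the entire inverse costs no more queries, up to a constant, than its hardest expectation value. The saving is then $N^2$.

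Power-law spectra also give polynomial savings. Let the eigenvalues have moduli of order $(j/N)^{2/d}$, $j=1,\dots,N$, as for a $d$-dimensional lattice Laplacian.

| $d$ | Inversion and tomography | Optimal cost |
|---|---|---|
| 1 | $\tilde O(N^6/\varepsilon)$ | $\Theta(N^4/\varepsilon)$ |
| 2 | $\tilde O(N^4/\varepsilon)$ | $\Theta(N^2\log^2N/\varepsilon)$ |
| fixed $d\ge3$ | $\tilde O(N^{2+4/d}/\varepsilon)$ | $\Theta(N^2/\varepsilon)$ |

These costs hold for $\varepsilon\le c$ when a constant-factor estimate of $X^{-2}$ is given. By the next section, they hold for $\varepsilon\le c/(\log\kappa\log\log\kappa)$ with no prior information.

In kernel regression, take $X$ proportional to the regularized kernel matrix. Let the columns of $V$ be the label vector and the kernel vectors of $r-1$ test points. Then $Y$ determines all the predictions and their joint posterior covariance. The cost depends on the solutions $X^{-1}V$, so small eigenvalues that these vectors barely overlap contribute little.

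## V. Extensions for other prior information

Theorem 3 requires a matrix $R$, but it can also be used to find one. We repeatedly halve a regularizer while maintaining a coarse estimate. This device is familiar from spectral approximation [19] and from solution-norm estimation [20].

**Theorem 6 (Learning the weights).**

(a) *Given only an upper bound $\kappa\ge\|X^{-1}\|$, one can compute $Y$ with $O(T^2/\varepsilon+\kappa r^2)$ queries.*

(b) *For $V=I$ and with no prior information, one can compute $X^{-1}$ with $O(T^2/\varepsilon+NT\log\kappa\log\log\kappa)$ queries, where $\kappa=\|X^{-1}\|$.*

*Proof.* For $0<\mu\le1$, let

$$
X_\mu=\tfrac12(\sigma_z\otimes X+\mu\,\sigma_x\otimes I),\qquad R_\mu=V^\dagger(X^2+\mu^2)^{-1}V.
$$

A linear combination of unitaries block-encodes $X_\mu$ with one query. With $V_2=I_2\otimes V$, we have $V_2^\dagger X_\mu^{-2}V_2=4I_2\otimes R_\mu$. The matrix $\frac12V_2^\dagger X_\mu^{-1}V_2$ has diagonal blocks $\pm V^\dagger X(X^2+\mu^2)^{-1}V$ and off-diagonal blocks $\mu R_\mu$.

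Given $\bar R\succeq R_\mu$ with $S=\operatorname{Tr}\sqrt{\bar R}$, Theorem 3 therefore estimates these blocks to error $\eta$ with $O(S^2/\eta)$ queries. Put $\gamma=S/(10r)$ and form a new matrix $\tilde R$ as follows.

- In case (a), obtain a Hermitian estimate $\hat R$ of $R_\mu$ with error $\gamma^2$. This costs $O(r^2/\mu)$ queries. Set $\tilde R=\hat R+\gamma^2I$.
- In case (b), combine the blocks into an estimate $\hat G$ of $G=(X+i\mu)(X^2+\mu^2)^{-1}$ with error $\gamma$. This costs $O(NS)$ queries. Set $\tilde R=2\hat G^\dagger\hat G+2\gamma^2I$.

In case (b), $G^\dagger G=R_\mu$. In both cases,

$$
R_\mu\preceq\tilde R\preceq4R_\mu+6\gamma^2I .
$$

Replace $(\mu,\bar R)$ by $(\mu/2,4\tilde R)$. This preserves $\bar R\succeq R_\mu$, because $R_{\mu/2}\preceq4R_\mu$. Since $\operatorname{Tr}\sqrt{R_\mu}\le T$, the new value of $S$ is at most

$$
4T+2\sqrt6\,r\gamma\le4T+S/2.
$$

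Start from $\mu=1$ and $\bar R=V^\dagger V$, for which $S=\|V\|_1\le T$. Then $S\le8T$ throughout. Once $\mu\le1/\|X^{-1}\|$, we have $V^\dagger X^{-2}V\preceq2\bar R$, and Theorem 3 finishes with $O(T^2/\varepsilon)$ queries. It remains to fix the stopping rule and the failure probabilities.

In case (a), run stages $j=0,\dots,J-1$ with $J=\lceil\log_2\kappa\rceil$. Amplify stage $j$ to failure probability $2^{j-J}/100$. The total cost is of order $\sum_j2^jr^2(J-j+1)=O(\kappa r^2)$.

In case (b), stop when $\|\bar R\|\le1/(2\mu^2)$. Since $\|R_\mu\|=1/(\kappa^{-2}+\mu^2)$, this condition certifies $\mu\le1/\kappa$. Moreover $\gamma\le T/N\le\kappa$, so $\|\bar R\|\le40\kappa^2$ throughout. The condition is thus met once $\mu\le1/(9\kappa)$. Amplify stage $j$ to failure probability $1/[100(j+1)^2]$. The $O(\log\kappa)$ stages cost $O(NT\log\kappa\log\log\kappa)$ in total.

In either case, all stages and the final call succeed with probability greater than $2/3$. ∎

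The bound for the full inverse extends to non-Hermitian $X$ through the dilation $|0\rangle\langle1|\otimes X+|1\rangle\langle0|\otimes X^\dagger$. For unitary $X$, Theorem 3 gives $O(N^2/\varepsilon)$, in agreement with optimal unitary tomography [9].

## VI. Conclusion

The query cost of the gradient of a logarithm-determinant is set by the squared trace norm of $X^{-1}V$. One algorithm attains this cost for every block size, from a single expectation value to the entire inverse. In the stated range of precision, no algorithm improves on it around any input by more than a constant factor.

These are statements about block-encoding queries. For small $r$, the gate overhead is polylogarithmic in $N$. For $r=N$, we do not claim a running-time advantage over classical inversion of an explicitly given matrix. The complexity for errors larger than $c/\nu$ remains open, as does the necessity of the logarithms in Theorem 6(b).

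## Appendix A: Implementation of the phase oracle

We prove Proposition 2. Each round of Theorem 2 contains one query, one reflection on the ancillas, and a product $\mathcal G_n$ of $n$ rotations.

By Eq. (4), $f_x$ is the image under $V\otimes I$ of an explicit vector with $2r^2$ entries. Controlled on $x$, its normalization can be prepared with one call to $V$ and $r^2\operatorname{polylog}(S+1/\varepsilon)$ gates. After conjugating by this preparation and controlling on the zero state, it suffices to implement $\mathcal G_n$ on $\mathbb C|\star\rangle\oplus\mathbb C^n$.

We use the dyadic factorization of Ref. [21], whose short proof we include. Let $G[\chi]$ denote a rotation in the plane of $|\star\rangle$ and $\chi$. We claim that

$$
\mathcal G_n=G[\chi_n](1\oplus O_n),
$$

where $\chi_n$ is a product state of $\log_2n$ qubits. Here $O_n$ is a product of $\log_2n$ one-qubit rotations, each controlled on a product state of other qubits. The claim is trivial for $n=1$.

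Operations within one half of the labels commute with rotations involving the other half. Therefore

$$
\mathcal G_{2n}=G[|1\rangle\chi_n]\;G[|0\rangle\chi_n]\;(1\oplus I_2\otimes O_n).
$$

The first two factors form an element of $SO(3)$ on the span of $|\star\rangle$, $|0\rangle\chi_n$ and $|1\rangle\chi_n$. Every such element is a rotation fixing $|\star\rangle$, followed by a rotation in a plane containing $|\star\rangle$. The former is a one-qubit rotation controlled on $\chi_n$. The latter is $G[\chi_{2n}]$, with $\chi_{2n}$ a one-qubit state tensored with $\chi_n$. This proves the claim.

Thus $\mathcal G_n$ needs $O(\log^2n)$ gates on the label register. Its angles follow from $O(\log n)$ products of $3\times3$ matrices. Because $y_r\ge1$ for an isometry, $n$, $K$ and all grid sizes are polynomial in $S+1/\varepsilon$. The arithmetic, window preparations and Fourier transforms therefore fit within the stated count. ∎
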